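\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bI}{{\bf I}}
\newcommand{\cg}{{\cal G}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Join-Idle-Queue system with general service times:\\ a short proof of asymptotic optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A system of $n$ identical parallel servers receives a Poisson flow of customers of rate $\lambda n$. Service times have mean $1$, and nothing else is assumed about their distribution. Routing is by the Join-Idle-Queue algorithm. Foss and Stolyar proved that, if $\lambda<1/2$, the stationary empirical distribution of server workloads converges as $n\to\infty$ to the equilibrium point of the infinite-server system. We give a short elementary proof of this theorem, in which a counting inequality and Chebyshev's inequality replace the analysis of fluid limits. The same proof covers every $\lambda<1$, the range conjectured by Foss and Stolyar. It also bounds the steady-state waiting probability by $160/((1-\lambda)^3n)$, for all $n$ and all service time distributions.
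\end{abstract}

\section{Introduction}
\label{sec-intro}

This paper concerns a system of $n$ servers, each with its own queue, in which every customer is assigned to a server at the moment it arrives. Under the Join-Idle-Queue (JIQ) algorithm \cite{Lu,St}, the customer takes an idle server whenever there is one, and a uniformly chosen server when there is none. Service times are i.i.d.\ with mean $1$, the input rate is $\lambda n$ with $\lambda<1$, and $n\to\infty$. The question is whether the following property holds.

{\em Asymptotic optimality: In steady state, the probability of waiting tends to zero, and the empirical distribution of server workloads has the same limit as if every customer had a server to itself.}

Stolyar \cite{St} established asymptotic optimality for service times with decreasing hazard rate, where the process is monotone. Foss and Stolyar \cite{FS} proved it for arbitrary service times when $\lambda<1/2$, and conjectured that $\lambda<1$ suffices. Their proof begins with a regenerative $M/GI/1$ bound on the workload of each server. It then constructs fluid limits by compactness, restarts the process at a stopping time when half of the servers are idle, and follows three groups of servers separately. We give a proof that needs none of these steps, and in which the value $1/2$ plays no role.

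{\bf Main result} (Theorem~\ref{th-main} in Section~\ref{sec-model}): {\em JIQ is asymptotically optimal for every service time distribution with finite mean and every load $\lambda<1$.}

We know of no earlier proof for arbitrary service times other than that of \cite{FS}. The closest result at higher loads is due to Liu, Gong and Ying \cite{LGY}. They prove that waiting vanishes under a class of algorithms containing JIQ, for Coxian service times, finite buffers and $\lambda=1-n^{-\alpha}$, $0<\alpha<1/2$, using iterated Lyapunov bounds and Stein's method. For still heavier loads and exponential service times, see You \cite{You} and the references there.

Several ingredients of our proof have precedents. Comparing JIQ with an infinite-server system is central to \cite{FS}. Centering each customer's in-service indicator by its conditional mean, given the time its service starts, is the device that Reed \cite[Section~2]{Reed} uses for the $G/GI/N$ queue, following Krichagina and Puhalskii \cite{KP}. Our passage from \eqref{eq-record} to \eqref{eq-CY} below is a variant of the computation in \cite[Proposition~2.1]{Reed}. Counting the records of a tilted path is the classical idea behind the rising sun lemma \cite{Riesz} and ballot theorems \cite{Takacs}. What we add is the observation that the number of busy servers needs to be estimated only at such records, where the estimate is easy. All the lemmas we use are proved below.

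{\bf Paper organization.} Section~\ref{sec-model} states the theorem and explains the idea of the proof. Section~\ref{sec-bound} bounds the waiting probability. Section~\ref{sec-proof} deduces the theorem from this bound. Section~\ref{sec-general}, which is not needed for the theorem, treats the model variants considered in \cite{FS}.

{\bf Basic notation.} We write $\bI\{\cdot\}$ for an indicator, $u^+=\max(u,0)$, $\|f\|=\sup_{w\ge0}|f_w|$, and $\Rightarrow$ for convergence in distribution. Sample paths are right-continuous.

\section{Model and main result}
\label{sec-model}

Customers arrive as a Poisson process of rate $\lambda n$, where $0<\lambda<1$. Their service times are i.i.d.\ with distribution function $F$. With $F^c=1-F$, our only assumption on $F$ is that the mean is finite, and we choose the time unit so that
$$
\int_0^\infty F^c(s)\,ds=1.
$$
Each of the $n$ servers works at unit rate whenever it has work, under any work-conserving discipline.

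\begin{definition}[JIQ]
A customer who finds at least one server idle joins an idle server. A customer who finds all servers busy joins each of them with probability $1/n$.
\end{definition}

We keep the notation of \cite{FS}. Let $W_i^n(t)<\infty$ be the workload of server $i$ at time $t$. The system state is the non-increasing function $x^n(t)=(x^n_w(t),\,w\ge0)$, where
$$
x^n_w(t)=\frac1n\sum_{i=1}^n\bI\{W_i^n(t)>w\}.
$$
In particular, $x^n_0(t)$ is the fraction of servers that are busy. The space of states carries the Skorohod topology. As in \cite{FS}, $x^n(\infty)$ denotes the state of the Markov process $x^n(\cdot)$ in stationary regime. (We use only the invariance of its distribution, and no ergodic property.) The {\em equilibrium point} $x^*$ is given by
$$
x^*_w=\lambda\int_w^\infty F^c(s)\,ds,\qquad w\ge0.
$$

\begin{thm}
\label{th-main}
If $\lambda<1$, then $\|x^n(\infty)-x^*\|\to0$ in probability as $n\to\infty$. In particular, $x^n(\infty)\Rightarrow x^*$.
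\end{thm}

The main theorem of \cite{FS} is the case $\lambda<1/2$.

\subsection{Discussion of the approach}

The busy servers are occupied by those customers who have started service and not yet finished it. If service starts simply followed arrivals, there would be about $\lambda n$ of them. The difficulty is that a backlog, while it is being cleared, makes starts more frequent than arrivals. This may fill the system and create a new backlog.

Fix a small $\delta>0$. Call a customer a {\em record} if, in every time interval ending at its arrival, there are at most $1+\delta$ times as many starts as arrivals. A record should find at most about $(1+\delta)\lambda n<n$ servers busy, so it is unlikely that a given customer is a record and has to wait (Lemma~\ref{lem-prob}). On the other hand, on every sample path, at least a fraction $\delta/(1+\delta)$ of the customers who wait are records (Lemma~\ref{lem-count}). Hence few customers wait, and the system is close to the infinite-server one.

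\section{Uniform upper bound on the waiting probability}
\label{sec-bound}

Fix $n$, omit it from the notation, and start the process from its stationary distribution. Let $0<a_1<a_2<\cdots$ be the arrival times, $S_j$ the service time of customer $j$, and $U_j$ the uniformly distributed server that it joins if all servers are busy. These three sequences and the initial state are mutually independent.

Neither the choice among idle servers nor the discipline affects $x(\cdot)$. So we let a customer take the idle server of lowest index, and let each server process first its initial work and then its customers in order of arrival. Customer $j$ thus starts service at time
$$
b_j=a_j+(\mbox{the workload it finds at the server it joins}).
$$
Call it {\em delayed} if $b_j>a_j$, that is, if it finds all servers busy. Let $D(t)$ be the number of delayed customers arriving in $(0,t]$, and let $p=\pr\{x_0(\infty)=1\}$. Since Poisson arrivals see time averages,
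\begin{equation}
\label{eq-pasta}
\E D(t)=\lambda npt.
\end{equation}

For all real $t$, let $A(t)=\#\{j:a_j\le t\}$ and $B(t)=\#\{j:b_j\le t\}$ count arrivals and starts. Put
$$
\delta=(1-\lambda)/4,\qquad H(t)=(1+\delta)A(t)-B(t).
$$
Customer $k$ is a {\em record} if $H(a_k)\ge H(u)$ for all $u\le a_k$, or equivalently if
\begin{equation}
\label{eq-record}
B(a_k)-B(a_k-s)\le(1+\delta)\,[A(a_k)-A(a_k-s)]\qquad\mbox{for all }s\ge0.
\end{equation}

\begin{lem}
\label{lem-count}
Among the first $m$ customers, let $D_m$ be the number of delayed ones and $R_m$ the number of delayed records. Then $\delta D_m\le(1+\delta)R_m$.
\end{lem}

\begin{proof}
The running maximum of $H$ starts at $0$ and can increase only at arrival times. If customer $j$ is not delayed, then both $A$ and $B$ jump at $a_j$, so the increase there is at most $\delta$. If $j$ is delayed, the increase is at most $1+\delta$, and it is zero unless $j$ is a record. Since $B\le A$, we get
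\[
\delta m\le H(a_m)\le\delta(m-D_m)+(1+\delta)R_m.\qedhere
\]
\end{proof}

\begin{lem}
\label{lem-prob}
For every $k$,
$$
\pr\{\mbox{customer $k$ is a delayed record}\}\le\frac{2}{\delta^2n}+\pr\{\max_iW_i(0)>a_k\}.
$$
\end{lem}

\begin{proof}
Assume $\delta n\ge1$, as otherwise the bound exceeds $1$. For $j\le k$ put
$$
I_j=\bI\{b_j\le a_k<b_j+S_j\},\qquad c_j=\bI\{b_j\le a_k\}\,F^c(a_k-b_j),
$$
and let
$$
N=\sum_{j\le k}I_j,\qquad C=\sum_{j\le k}c_j,\qquad Y=\sum_{j<k}F^c(a_k-a_j).
$$
Here $N$ counts those of the first $k$ customers who are in service at time $a_k$, so $N\le n$.

Let $\cg_j$ be the $\sigma$-algebra generated by the initial state, the entire sequences $(a_i)$ and $(U_i)$, and $S_1,\ldots,S_j$. Both $a_k$ and $b_j$ are $\cg_{j-1}$-measurable, and $S_j$ is independent of $\cg_{j-1}$. Hence $c_j=\E[I_j\,|\,\cg_{j-1}]$, the variables $I_j-c_j$ are martingale differences, and
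$$
\E(N-C)^2=\sum_{j\le k}\E[c_j(1-c_j)]\le\E C=\E N\le n.
$$
Next, reversing the order of the interarrival times shows that $Y$ is distributed as $\sum_{j<k}F^c(a_j)$. This is at most the Poisson sum $\sum_{j\ge1}F^c(a_j)$, which has mean $\lambda n\int_0^\infty F^c=\lambda n$ and variance $\lambda n\int_0^\infty(F^c)^2\le n$. Therefore, by Chebyshev's inequality, each of the bounds
\begin{equation}
\label{eq-good}
N-C\le\delta n,\qquad Y\le(\lambda+\delta)n
\end{equation}
fails with probability at most $1/(\delta^2n)$.

Now suppose that $k$ is a record, and integrate \eqref{eq-record} against $dF(s)$. A point $u\le a_k$ lies in $(a_k-s,a_k]$ exactly when $s>a_k-u$, so it receives weight $F^c(a_k-u)$. We obtain
\begin{equation}
\label{eq-CY}
C\le(1+\delta)(Y+1).
\end{equation}
If \eqref{eq-good} holds as well, then
$$
N\le\delta n+(1+\delta)(\lambda+2\delta)n<(\lambda+4\delta)n=n.
$$
But if $k$ is delayed, all $n$ servers are busy at time $a_k$. Then $N<n$ forces some server to be still processing its initial work, that is, $\max_iW_i(0)>a_k$.
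\end{proof}

\begin{lem}
\label{lem-wait}
For every $n$, $\;p\le160/((1-\lambda)^3n)$.
\end{lem}

\begin{proof}
Take $t=m/(\lambda n)$, so that $A(t)$ has mean and variance $m$. Since $D(t)\le D_m+(A(t)-m)^+$, \eqref{eq-pasta} and Lemma~\ref{lem-count} give
$$
mp\le\frac{1+\delta}{\delta}\,\E R_m+\sqrt m.
$$
Divide by $m$ and let $m\to\infty$, with $n$ fixed. The last term in Lemma~\ref{lem-prob} vanishes as $k\to\infty$, so $p\le2(1+\delta)/(\delta^3n)\le160/((1-\lambda)^3n)$.
\end{proof}

\section{Proof of Theorem~\ref{th-main}}
\label{sec-proof}

Feed the same customers into an initially empty infinite-server system. Its scaled state is
$$
y_w(t)=\frac1n\,\#\{j:\ a_j\le t,\ a_j+S_j>t+w\}.
$$
The variable $ny_w(t)$ is Poisson with mean $\lambda n\int_w^{w+t}F^c\le n$, so
\begin{equation}
\label{eq-y}
\E y_w(t)=x^*_w-x^*_{w+t},\qquad \E|y_w(t)-\E y_w(t)|\le n^{-1/2}.
\end{equation}

\begin{lem}
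\label{lem-compare}
For all $t,w\ge0$, $\;|x_w(t)-x_{w+t}(0)-y_w(t)|\le D(t)/n$.
\end{lem}

\begin{proof}
Let $\Delta_w(t)=n[x_w(t)-x_{w+t}(0)-y_w(t)]$, so that $\Delta(0)=0$. If there are no arrivals in $(t,t+h]$, then $\Delta_w(t+h)=\Delta_{w+h}(t)$, and $\|\Delta\|$ does not grow. When customer $j$ joins a server with workload $v$, $\Delta_w$ changes by
$$
\bI\{v+S_j>w\}-\bI\{v>w\}-\bI\{S_j>w\}.
$$
This is $0$ if $v=0$, and at most $1$ in absolute value if $v>0$.
\end{proof}

The work processed in $[0,t]$ is at most $\sum_i\min(W_i(0),t)$ plus the work arriving in $(0,t]$. Taking expectations,
$$
nt\,\E x_0(\infty)\le\sum_i\E\min(W_i(0),t)+\lambda nt.
$$
Dividing by $nt$ and letting $t\to\infty$, we get $\E x_0(\infty)\le\lambda=x^*_0$ by bounded convergence. Lemma~\ref{lem-compare} with $w=0$, together with \eqref{eq-pasta} and \eqref{eq-y}, now bounds the contribution of the initial state:
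$$
\E x_t(0)\le\E x_0(t)-\E y_0(t)+\lambda pt\le x^*_t+\lambda pt.
$$
Apply Lemma~\ref{lem-compare} again, with arbitrary $w$. Since $x_{w+t}(0)\le x_t(0)$, $x^*_{w+t}\le x^*_t$, and $x(t)$ is distributed as $x(\infty)$,
$$
\E|x_w(\infty)-x^*_w|\le\lambda pt+\E x_t(0)+\E|y_w(t)-x^*_w|\le2\lambda pt+2x^*_t+n^{-1/2}.
$$
Let $n\to\infty$, so that $p\to0$ by Lemma~\ref{lem-wait}, and then let $t\to\infty$. We conclude that $x^n_w(\infty)\to x^*_w$ in probability for each $w$.

Finally, $x^*$ is continuous and decreases to $0$. Given $\epsilon>0$, choose $0=w_0<\cdots<w_\ell$ so that $x^*$ varies by at most $\epsilon$ on each $[w_{i-1},w_i]$ and on $[w_\ell,\infty)$. By monotonicity in $w$,
$$
\|x^n(\infty)-x^*\|\le\epsilon+\max_{0\le i\le\ell}|x^n_{w_i}(\infty)-x^*_{w_i}|.
$$
The theorem follows, because uniform convergence implies convergence in the Skorohod topology. \qed

\section{Generalizations}
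\label{sec-general}

The three variants in \cite[Section~6]{FS} are covered by the same argument, for all $\lambda<1$. In each of them we enlarge the state as needed to make the process Markov. The conclusion of Theorem~\ref{th-main} then holds for any sequence of stationary regimes with finite workloads.

\subsection{Renewal arrival process}

Let the interarrival times be $\zeta_j/n$, where the $\zeta_j$ are positive and i.i.d.\ with mean $1/\lambda$, and their law does not depend on $n$. In stationary regime $\E A(t)=\lambda nt$, so the strong law of large numbers and Scheff\'e's lemma give
\begin{equation}
\label{eq-renewal}
\E|A(t)-\lambda nt|=o(nt)\qquad\mbox{as }nt\to\infty.
\end{equation}
The initial state may now depend on $a_1$. This is harmless, since $\cg_0$ contains both. The Poisson assumption was used in four places.

(i) By stationarity $\E D(t)$ is linear in $t$, and we take \eqref{eq-pasta} as the definition of $p$.

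(ii) In Lemma~\ref{lem-prob}, put $\lambda'=\lambda+\delta/2$. There is an almost surely finite $J$, whose law does not depend on $n$, such that $\zeta_1+\cdots+\zeta_j\ge j/\lambda'$ for all $j>J$. Hence $Y$ is stochastically dominated by
$$
J+\sum_{j\ge1}F^c\bigl(j/(\lambda'n)\bigr)\le J+\lambda'n.
$$
The second bound in \eqref{eq-good} therefore fails with probability at most $\pr\{J>\delta n/2\}$, for every $k$.

(iii) In Lemma~\ref{lem-wait}, \eqref{eq-renewal} replaces $\sqrt m$ by $o(m)$. With (ii), this gives $p\to0$ as $n\to\infty$.

(iv) The mean in \eqref{eq-y} is unchanged. Given the arrival times, $y_w(t)$ has variance at most $A(t)/n^2$ and mean $n^{-1}\int[A(t)-A(t-(s-w)^+)]\,dF(s)$. By \eqref{eq-renewal} and dominated convergence, $\E|y_w(t)-\E y_w(t)|\to0$ as $n\to\infty$ for fixed $t$ and $w$. This is all that Section~\ref{sec-proof} needs.

\subsection{Other routing rules when all servers are busy}

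The proof never uses the uniform distribution of $U_j$. It uses only that a customer is delayed exactly when all servers are busy, and that $b_j$ is determined before $S_j$ is revealed. So Lemma~\ref{lem-wait} and Theorem~\ref{th-main} hold for any rule that gives priority to idle servers and selects the server from the current state and independent randomization. Examples are the biased routing of \cite{FS} and Join-Shortest-Queue. The discipline may now influence the routing, but we still define $b_j$ from the workloads, as in Section~\ref{sec-bound}. After its initial work is accounted for, a server is busy exactly on the disjoint intervals $[b_j,b_j+S_j)$ of its customers, whatever the actual order of service.

\subsection{Finite buffers}

Suppose that some servers can hold only a bounded number (at least one) of customers, and that a customer routed to a full server is lost. Such a customer has found all servers busy. Count it as delayed and set $b_j=\infty$, so that $I_j=c_j=0$. Section~\ref{sec-bound} then applies unchanged. In Lemma~\ref{lem-compare}, a lost customer changes $\Delta_w$ by $-\bI\{S_j>w\}$, which is again at most $1$ in absolute value. Thus Theorem~\ref{th-main} holds, and Lemma~\ref{lem-wait} bounds the probability that a customer either joins a busy server or is lost.

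\end{document}
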